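\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Vortices in Bose-Einstein condensates -- the vanishing weight of the mean-field subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of an exact yrast state of $N$ weakly interacting bosons in a
harmonic trap lies in the Fock subspace selected by the mean-field approximation.
Numerical work has suggested that this weight remains finite for large $N$, at about
30\%, 20\% and 10\% for two, three and four vortices. We prove that the weight of all
Fock states built from the orbitals of a given rotational symmetry is exponentially
small in the angular momentum per atom $L/N$. The bound is uniform in $N$, holds up
to $L$ of order $N^2$, and needs no assumption about the mean-field solution. For a
fixed finite set of orbitals, as used in the numerical work, the weight vanishes
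exponentially in $N$ at every fixed positive $L/N\neq1$, so the reported fractions do
not persist. For the full set of orbitals with three-fold or higher symmetry we also
obtain the explicit large-$N$ bound $N/(N+L)$, which the unit vortex attains.
\end{abstract}

\maketitle

\section{Introduction}

A dilute Bose gas in a rotating harmonic trap is a superfluid for which mean-field
and exact solutions can be compared in detail. As the angular momentum $L$ of the $N$
atoms grows, the Gross-Pitaevskii order parameter acquires vortices, often arranged
with a $q$-fold rotational symmetry~\cite{butts,kmp}. The number of vortices in the
cloud is of order $L/N$. The lowest states at given $L$, the yrast states, are known
exactly for $L\le N$~\cite{wilkin,bertsch,smith}. Mean-field theory gives the correct
leading energy for large $N$~\cite{jackson}, and the ground-state energy in the
rotating frame has been controlled rigorously in the whole regime
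$L\ll N^2$~\cite{lsy}. Recent work on vortex crystallization~\cite{crystal} concerns
the mean-field problem itself.

Less is known about the wave function. Cremon, Kavoulakis, Mottelson and
Reimann~\cite{cremon} computed the weight of the yrast state in the Fock space of the
orbitals $m=0,q,2q$. They found about 30\%, 20\% and 10\% for $q=2,3,4$, and inferred
from data with $N\le100$ that such fractions survive for large $N$. A later
study~\cite{gap} gave evidence that, at fixed $L/N$, only of order one atom lies
outside the mean-field orbitals. Incomplete overlap with the Gross-Pitaevskii state
has also been found without rotation~\cite{klaiman}. Bogoliubov theory predicts an
extensive depletion of a vortex lattice~\cite{sinova,kwasigroch}, which suggests an
orthogonality catastrophe in the sense of Anderson~\cite{anderson}. Its rigorous
versions~\cite{lnss,namseiringer}, however, keep the mean-field problem fixed as
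$N\to\infty$. Known exponential estimates~\cite{mitrouskas,namrademacher} bound the
probability that \emph{many} atoms leave the condensate. The weight is the
probability that \emph{none} leaves the mean-field orbitals.

Below we prove that this probability is exponentially small in $L/N$, for exact yrast
states and uniformly in $N$. To our knowledge no such bound was available. We also
show that the large-$N$ extrapolation of Ref.~\cite{cremon} fails for the subspaces
used there, and we give an explicit bound that applies to a few vortices.

\section{Model}

We consider bosons in the lowest Landau level. Lengths are in oscillator units,
$z=x+iy$, and $\int$ stands for $\int d^2z/\pi$. The orbitals
$\phi_m(z)=z^me^{-|z|^2/2}/\sqrt{m!}$, $m\ge0$, obey $\sum_m|\phi_m|^2=1$. Let $c_m$
be their annihilation operators and $\psi(z)=\sum_m\phi_m(z)c_m$. For a contact
interaction of strength $g>0$ the Hamiltonian in the rotating frame is
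$\hbar\omega N+\hbar(\omega-\Omega)L+(g/2\pi)H$, with
\begin{equation}
H=\int\psi^{\dagger2}\psi^2=\sum_{i<j}v_{ij}.
\end{equation}
Here $v_{ij}$ projects a pair onto zero relative angular momentum. We write $E=E(N,L)$
for the lowest eigenvalue of $H$ at given $N$ and $L$. An yrast state $\Psi$ is any
normalized eigenvector belonging to it. We set
\begin{equation}
l=L/N,\qquad \nu=N^2/L,\qquad\text{so that}\quad \nu l=N .
\end{equation}
Thus $\nu$ is of the order of the number of atoms per vortex.

For $q\ge2$ and an integer $r$, let $S$ be the set of $m\ge0$ with $m\equiv r$ modulo
$q$. We split the field as $\psi=a+b$, where
\begin{equation}
a(z)=\sum_{m\in S}\phi_m(z)c_m,\qquad b(z)=\sum_{m\notin S}\phi_m(z)c_m,\qquad
N_b=\int b^\dagger b .
\end{equation}
The subspace $N_b=0$ is called ${\cal P}^{(q,r)}$, and $W^{(q,r)}$ is the weight of
$\Psi$ in it. Every order parameter with $q$-fold symmetry has all its orbitals in one
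set $S$. The corresponding product state, and its projection onto fixed $L$, therefore
lie in ${\cal P}^{(q,r)}$. We also write $W_d$ for the weight of the Fock states built
from the orbitals $m\le d$. The weights computed in Ref.~\cite{cremon} are bounded
above by both $W^{(q,0)}$ and $W_{2q}$.

\section{Results}

The unit vortex, $L=N$, shows the mechanism. The interaction scatters pairs from $m=1$
into $m=0$ and $m=2$, and for large $N$ the probability of finding $j$ such pairs is
$2^{-j-1}$~\cite{wilkin,kmp,cremon}. Half of the weight is lost in this way. In a
larger cloud, pairs are scattered out of $S$ in each of about $l$ cells, and one
expects each cell to reduce the weight by a fixed factor. Our main result confirms
the resulting exponential bound.

\medskip\noindent
{\bf (i)} \emph{There are constants $c,l_0,\nu_0>0$ such that, for
$l_0N\le L\le N^2/\nu_0$, every $q\ge2$, every $r$ and every yrast state,}
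\begin{equation}
W^{(q,r)}\le{\rm Prob}\,(N_b\le cL/N)\le e^{-cL/N}.
\label{main}
\end{equation}
\emph{Moreover, every state in ${\cal P}^{(q,r)}$ with these $N$ and $L$ has
$\langle H\rangle\ge E+cN$.}

\medskip
At fixed $\nu\ge\nu_0$ the weight is thus exponentially small in $N$. The upper limit
on $L$ is optimal apart from its constant: the state $\prod_{i<j}(z_i^2-z_j^2)^2$ has
$L=2N(N-1)$, zero interaction energy and $W^{(2,0)}=1$.

Two further statements concern the limit $N\to\infty$ with $l\to l_*>0$.

\medskip\noindent
{\bf (ii)} \emph{For every $d$ and every $l_*\ne1$ there is $c'>0$ such that
$W_d\le e^{-c'N}$ for all yrast states once $N$ is large enough.}

\medskip\noindent
{\bf (iii)} \emph{Fix $q$ and $r$. For yrast states whose center of mass is in a
definite oscillator level,}
\begin{equation}
\limsup W^{(q,r)}\le\frac1{1+l_*}\quad(q\ge3),\qquad
\limsup W^{(2,r)}\le\frac1{\sqrt{1+l_*}} .
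\label{explicit}
\end{equation}

The condition in (iii) is automatic for a nondegenerate yrast level, and can always be
met by a choice of basis. The unit vortex, with $r=1$ and $q\ge3$, attains the first
bound. For three vortices at $l_*=2.3$ this bound is about $0.30$.

By (ii), the three-orbital weights of Ref.~\cite{cremon} tend to zero. It is not
surprising that this was invisible numerically. At $l=1.8$ the mean-field amplitude of
$m=6$ is $-0.0127$~\cite{gap}, which corresponds to $0.02$ atoms for $N=100$, and $m=8$
was outside the basis used for that $N$.

We first derive (i). The central step is an operator inequality,
Eq.~(\ref{gapineq}), which says that suppressing the atoms outside $S$ costs an energy
of order $N$. In this derivation $l$ and $\nu$ exceed suitable absolute constants, and
$C$ denotes constants independent of $N,L,q,r$.

\medskip\noindent\emph{Elementary bounds.}
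Multiplication by $\sum_iz_i$ commutes with $H$, so $E(N,L)$ is nonincreasing in $L$.
Consider the Fock state with the atoms spread as evenly as possible over
$m=0,\dots,\lfloor l\rfloor$. Its angular momentum is at most $L$, its density
$\rho=\langle\psi^\dagger\psi\rangle$ is at most $\nu+1$, and its energy is at most
$2\int\rho^2$. Hence
\begin{equation}
E\le4\nu N .
\label{upper}
\end{equation}
In any state with given $N$ and $L$,
\begin{equation}
\int\rho=N,\qquad\int|z|^2\rho=N+L,\qquad
\int\rho^2\le\int\langle(\psi^\dagger\psi)^2\rangle=\langle H\rangle+N .
\label{density}
\end{equation}
We shall also use the pair functions $\chi_M=2^{M/2}z^Me^{-|z|^2}/\sqrt{M!}$, for which
\begin{equation}
\phi_m\phi_{M-m}=\Big[2^{-M}\binom Mm\Big]^{1/2}\chi_M,\qquad
\int\bar\chi_M\chi_{M'}=\tfrac12\delta_{MM'},\qquad
\int|z|^2|\chi_M|^2=\frac{M+1}4 .
\label{pair}
\end{equation}

\medskip\noindent\emph{The cost of an extra atom.}
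We claim that
\begin{equation}
E(N-j,L')\ge E(N,L)-C\nu j\qquad(0\le j\le N,\ L'\le L).
\label{chem}
\end{equation}
Adding an atom generally adds angular momentum, so we must also remove angular
momentum at a controlled cost.

Let $\Psi$ be an yrast state with occupancies $n_m$, so that $\rho=\sum n_m|\phi_m|^2$.
The annulus $||z|^2-l-1|\le l/40$ has measure $l/20$. By Eqs.~(\ref{upper}) and
(\ref{density}) and the Schwarz inequality, it holds at most $N/2$ atoms. Thus
$\int\rho\,||z|^2-l-1|\ge Nl/80$. In the orbital $\phi_m$, the mean and the variance of
$|z|^2$ both equal $m+1$. Therefore $\sum n_m|m-l|\ge Nl/80-N\sqrt{l+1}\ge Nl/100$.
Since $l$ is the mean of $m$,
\begin{equation}
\sum_mn_m(m-l)_+=\sum_mn_m(l-m)_+\ge2\delta Nl,\qquad\delta=1/400 .
\label{spread}
\end{equation}

Put $f_m=\langle c_m^\dagger[c_m,H]\rangle$. The trial states $c_m\Psi$ and
$c_m^\dagger\Psi$ give
\begin{align}
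n_m\,[E(N-1,L-m)-E]&\le-f_m,\label{remove}\\
(n_m+1)\,[E(N+1,L+m)-E]&\le f_m+4\int|\phi_m|^2\rho .\label{insert}
\end{align}
For real weights $w_m$ and $\psi_w=\sum w_m\phi_mc_m$ one has
$\sum w_mf_m=2\int\langle\psi_w\psi\Psi,\psi^2\Psi\rangle$. The choice $w_m=1$ gives
$2E$. The choice $w_m=m$ gives a nonnegative number, because $2\psi_w\psi$ is then
$\psi^2$ with its $\chi_M$ component multiplied by $M$.

The weights $w_m=(1-m/x)_+$, $x>0$, are Fourier coefficients of a probability measure
(the Fej\'er kernel). For them $\psi_w(z)$ is an average of the fields $\psi(z')$ with
$z'=e^{i\theta}z$. Commuting the fields shows that
\[
\|\psi(z')\psi(z)\Psi\|^2\le
\|\psi^\dagger\psi(z)\Psi\|\,\|\psi^\dagger\psi(z')\Psi\|
+\|\psi(z)\Psi\|\,\|\psi(z')\Psi\| .
\]
The integral of the right side is at most $E+2N$, so
\begin{equation}
\Big|\sum_m(1-m/x)_+f_m\Big|\le2\sqrt{E(E+2N)}\le10\nu N .
\label{fejer}
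\end{equation}

Sum Eq.~(\ref{insert}) with these weights for $x=(1-\delta)l$. The total weight on the
left is at least $\delta N$ by Eq.~(\ref{spread}), and the right side is at most
$14\nu N$. So $E(N+1,L+m)\le E+C\nu$ for some $m<(1-\delta)l$.

Next sum Eq.~(\ref{remove}) with the weights $(m-l)_+=m-l+l(1-m/l)_+$. The total weight
is at least $2\delta Nl$, and the right side is at most $18\nu Nl$. So
$E(N-1,L-m)\le E+C\nu$ for some $m>l$.

In terms of $\tilde E(N,x)=E(N,\lfloor Nx\rfloor)$, monotonicity turns these two facts
into
\[
\tilde E\Big(N+1,\big[1-\tfrac{\delta}{N+1}\big]x\Big)\le\tilde E(N,x)+\frac{CN}x,
\qquad
\tilde E(N-1,x)\le\tilde E(N,x)+\frac{CN}x ,
\]
for large $x$ and $N/x$. Start from $N-1$ atoms and $x=L/(N-1)$, and alternate the two
steps until $2/\delta$ insertions have been made. There are then $N$ atoms, and $x$ has
been multiplied by $(1-\delta/N)^{2/\delta}\le1-1/N$, while staying within a factor
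two of $l$. Hence $E(N,L)\le E(N-1,L)+C\nu$. Iteration proves Eq.~(\ref{chem}) for
$j\le N/2$, since $\nu$ changes by at most a factor four. For $j>N/2$ it follows from
Eq.~(\ref{upper}).

\medskip\noindent\emph{Splitting the interaction.}
Conservation of angular momentum removes the terms of $H$ with exactly one field $b$ or
$b^\dagger$. What remains is
\begin{gather}
H=A+4V+B+T+T^\dagger+2(U+U^\dagger),\label{split}\\
A=\int a^{\dagger2}a^2,\quad V=\int b^\dagger a^\dagger ab,\quad
B=\int b^{\dagger2}b^2,\quad T=\int b^{\dagger2}a^2,\quad U=\int b^{\dagger2}ab .
\nonumber
\end{gather}
The operator $A$ is the restriction of $H$ to the atoms in $S$. If $N_b=j$, there are
$N-j$ such atoms, with angular momentum at most $L$. Equation~(\ref{chem}) gives, at
fixed $N$ and $L$,
\begin{equation}
A\ge E-C\nu N_b .
\label{Abound}
\end{equation}

Let $\kappa_a=[a(z),a^\dagger(z)]$ and $\kappa_b=[b(z),b^\dagger(z)]=1-\kappa_a$. With
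$X=a^\dagger b+b^\dagger a+b^\dagger b$, normal ordering gives
\[
H=A+2V+\int\big(X^2-\kappa_ab^\dagger b-\kappa_b\psi^\dagger\psi\big)
\ge A+2V+\int X^2-2N .
\]
Every state $\Phi$ obeys
$\int(\|a^\dagger b\Phi\|^2+\|b^\dagger a\Phi\|^2)\le\langle2V+N\rangle$. Writing
$b^\dagger b=X-a^\dagger b-b^\dagger a$, we find $B\le3\int X^2+6V+3N$. These estimates
and the Schwarz inequality yield
\begin{equation}
V+B\le4(H-A)+11N,\qquad\pm(T+T^\dagger)\le2V+N,\qquad\pm(U+U^\dagger)\le V+B .
\label{forms}
\end{equation}
In particular, $n(z)=a^\dagger a+b^\dagger b$ satisfies
\begin{equation}
A\le\int n^2\le A+2V+B+N\le8H+23N .
\label{nsquare}
\end{equation}

\medskip\noindent\emph{The cost of suppressing pairs.}
We now show that there is an absolute constant $\eta>0$ such that, at fixed $N$ and $L$,
\begin{equation}
H+\nu N_b\ge E+\eta N .
\label{gapineq}
\end{equation}
Let $\Phi$ be the lowest eigenvector of the left side, and suppose that its eigenvalue
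is below $E+\epsilon N$, with $\epsilon\le1$. Define
$\beta(w)=\|b(w)\Phi\|$ and $h(w)=\|(1+n(w))\Phi\|$. Then
\begin{equation}
\int\beta^2=\langle N_b\rangle\le\epsilon l,\qquad
\langle A\rangle\le\int\langle n^2\rangle\le C\nu^2l .
\label{apriori}
\end{equation}
We show that for small $\epsilon$ such a state cannot be stationary, because the
interaction would create pairs in it.

We need two preliminary facts. First, let $K_a(w,z)=[a(w),a^\dagger(z)]$, define $K_b$
likewise, and put $k=|K_a|+|K_b|$. The sum $K_a+K_b$ has modulus $e^{-|w-z|^2/2}$, and
$K_a$ is an average, with phases, of $q$ rotated copies of this sum. Hence $k$ is
symmetric and $\int_wk\le6$. Also $k\le1$, by the Schwarz inequality.

Second, a unimodal distribution $p_m$ on the integers gives each residue class modulo
$q$ a probability within $\max p_m$ of $1/q$. Indeed, each set $\{m:p_m>y\}$ is an
interval, and the number of its points in the class differs from $1/q$ of its length by
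at most one; now integrate over $y$. Applied to the Poisson distribution
$|\phi_m(z)|^2$, this gives $\kappa_b\ge1/2-1/e>1/8$ for $|z|\ge1$. Applied to the
binomial distribution, it gives
\begin{equation}
|\pi_M-1/q|\le(M+1)^{-1/2},\qquad\pi_M=\sum_{m\in S}2^{-M}\binom Mm .
\label{piM}
\end{equation}

Fix $|z|\ge1$. Let $|j\rangle$ be the number states of the mode $b(z)$, and
$P_0=|0\rangle\langle0|$. Our test operator is
\begin{equation}
G=F_aF_b,\qquad F_a=\big[a^\dagger a(z)+\nu\big]^{-1}a(z)^2,\qquad
F_b=\tfrac12b^\dagger(z)^2P_0=\frac{\kappa_b}{\sqrt2}\,|2\rangle\langle0| .
\end{equation}
It conserves $N$ and raises $N_b$ by two, and both factors have norm at most one. Since
$\Phi$ is an eigenvector,
\begin{equation}
\langle[H,G]\rangle+2\nu\langle G\rangle=0 .
\label{virial}
\end{equation}
We have $\|(1-P_0)\Phi\|^2\le8\beta(z)^2$, and therefore
$|\langle G\rangle|\le\|F_b^\dagger\Phi\|\le C\beta(z)$.

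Call $a(w),a^\dagger(w),b(w),b^\dagger(w)$ the fields at $w$. Commutators of order one
to three of $F_b$ with these fields have norm at most $Ck(w,z)$, because $F_b$ is a
fixed finite matrix in one mode. For $F_a$ the bound is $Ck\nu^{-1/2}$. To see this, let
$R=[a^\dagger a(z)+\nu]^{-1}$. Each commutator supplies a factor $K_a$ or $\bar K_a$. It
either deletes a field at $z$, or replaces $R$ by $-Ra(z)R$ or $Ra^\dagger(z)R$. Each
field shifts $a^\dagger a(z)$ by at most one, so a resulting product of $i$ fields and
$j$ factors $R$ has norm at most $C\nu^{i/2-j}$.

A product of at most two fields at $w$, applied to $\Phi$, has norm at most $Ch(w)$. By
commuting fields to the right we obtain the following rule. \emph{A product, in any
order, of two fields at $w$ and one commutator of $G$ with a field at $w$ maps $\Phi$ to
a vector of norm at most $Ckh(w)$. With $F_a$ in place of $G$ the bound is
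$Ck\nu^{-1/2}h(w)$.}

Now expand $[H,G]$ by the Leibniz rule, with $w$ as the integration variable in
Eq.~(\ref{split}). Every monomial other than $a^{\dagger2}a^2$ contains at least two
fields $b$ or $b^\dagger$. We place the $b^\dagger$ on the far left and the $b$ on the
far right. A term of the expansion that still begins with $b^\dagger$ or ends with $b$
has expectation at most $Ck\beta(w)h(w)$, by the rule. There are only two other terms,
\begin{align*}
a^{\dagger2}b\,[b,G]&=a^{\dagger2}[b,G]\,b+a^{\dagger2}F_a\,[b,[b,F_b]],\\
[b^\dagger,G]\,b^\dagger a^2&=b^\dagger[b^\dagger,G]\,a^2
-F_a\,[b^\dagger,[b^\dagger,F_b]]\,a^2 .
\end{align*}
The first term on each right side is bounded as before. Direct calculation gives
\[
[b,[b,F_b]]=K_b^2\big(P_0-2|1\rangle\langle1|+|2\rangle\langle2|\big),\qquad
[b^\dagger,[b^\dagger,F_b]]=\sqrt6\,\bar K_b^2\,|4\rangle\langle0| .
\]
In view of the bound on $(1-P_0)\Phi$, the two double commutators together contribute
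$K_b^2\langle a^\dagger(w)^2F_a\rangle$, up to an error $Ck\beta(z)h(w)$.

The monomial $a^{\dagger2}a^2$ contributes
$\langle F_b^\dagger\Phi,[a^{\dagger2}a^2,F_a]\Phi\rangle$. Each term of this commutator
can be written with $a^\dagger(w)$ on the far left, at the cost of the one extra term
$-[a^\dagger,[a^\dagger,F_a]]a^2$. Furthermore,
\[
\|a(w)F_b^\dagger\Phi\|^2+\|F_b^\dagger\Phi\|^2
=\langle F_bF_b^\dagger\Phi,(1+a^\dagger a(w))\Phi\rangle\le C\beta(z)h(w).
\]
By the rule, the contribution is at most $Ck\nu^{-1/2}\beta(z)^{1/2}h(w)^{3/2}$.

Equation~(\ref{virial}) now shows that
$I(z)=\int_wK_b(w,z)^2\langle a^\dagger(w)^2F_a\rangle$ obeys
\[
|I(z)|\le C\nu\beta(z)+C\int_wk\Big\{[\beta(w)+\beta(z)]h(w)
+\nu^{-1/2}\beta(z)^{1/2}h(w)^{3/2}\Big\}.
\]
Integrate over the annulus $D=\{\xi l\le|z|^2\le4l\}$, where $\xi$ is a small absolute
constant fixed below and $\xi l\ge1$. By Eq.~(\ref{apriori}), the integrals of
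$k\beta(w)^2$ and $k\beta(z)^2$ are at most $6\epsilon l$, and that of $kh(w)^2$ is at
most $C\nu^2l$. H\"older's inequality gives
\begin{equation}
\int_D|I|\le C\epsilon^{1/4}N .
\label{small}
\end{equation}

It remains to bound this integral from below. Write $a^2=\sum_M\chi_M\alpha_M$, so that
$A=\frac12\sum\alpha_M^\dagger\alpha_M$. Only $M\equiv2r$ modulo $q$ occurs, and for such
$M$ one has $m\in S$ exactly when $M-m\in S$. By Eq.~(\ref{pair}), the coefficient of
$\chi_M(w)\bar\chi_M(z)$ in $K_b^2$ is then $1-\pi_M$. Consequently
\[
I(z)=\tfrac12(1-1/q)\langle a^\dagger(z)^2F_a\rangle
+\tfrac12\langle Z(z)\Phi,F_a\Phi\rangle,\qquad
Z=\sum_M(1/q-\pi_M)\chi_M\alpha_M .
\]
Equations~(\ref{pair}) and (\ref{piM}) give
$\int|z|^2\|Z\Phi\|^2\le\langle A\rangle/2$. The second term of $I$ therefore integrates
over $D$ to at most $CN/\sqrt{\xi l}$ in modulus. For the first term put
$y=a^\dagger a(z)$. Then
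\[
a^\dagger(z)^2F_a=\frac{y(y-\kappa_a)}{y+\nu-2\kappa_a}\ge\frac{y^2}{y+\nu}-1
\ge\frac y{32}-\frac\nu{1024}-1 ,
\]
where we used $y^2/(y+\nu)\ge2xy-x^2(y+\nu)$ with $x=1/32$.

The total of $\langle y\rangle$ is at least $N-l\ge7N/8$. The region $|z|^2>4l$
contributes at most $N/2$, because $\int|z|^2\langle y\rangle\le N+L$. The region
$|z|^2<\xi l$ contributes at most $C\sqrt\xi N$ by Eq.~(\ref{apriori}), and we fix $\xi$
so that this is at most $N/8$. Thus $\int_D\langle y\rangle\ge N/4$. As $D$ has measure
at most $4l$,
\[
\int_D|I|\ge N\Big(\frac1{1024}-\frac1\nu-\frac C{\sqrt{\xi l}}\Big)\ge\frac N{2048}
\]
for large $l$ and $\nu$. Comparison with Eq.~(\ref{small}) shows that $\epsilon$ is
bounded below by an absolute constant. This proves Eq.~(\ref{gapineq}). Setting $N_b=0$
in it gives the energy statement in (i).

\medskip\noindent\emph{From energy to weight.}
We use an exponential weight, in the manner of Combes and Thomas~\cite{combes}.
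Reference~\cite{namrademacher} applies such a weight, with the opposite sign, to the
upper tail of the depletion. For an yrast state let $\Psi_t=e^{-tN_b}\Psi$, and let
$\langle\cdot\rangle_t$ be the normalized expectation in $\Psi_t$. This vector is an
eigenvector of $e^{-tN_b}He^{tN_b}$ with eigenvalue $E$. Taking the real part of the
expectation gives
\[
\langle H-E\rangle_t=-(\cosh2t-1)\langle T+T^\dagger\rangle_t
-2(\cosh t-1)\langle U+U^\dagger\rangle_t .
\]
By Eqs.~(\ref{forms}) and (\ref{Abound}), the right side is at most
$Ct^2\langle H-E+\nu N_b+N\rangle_t$ for $0\le t\le1$. There is thus an absolute
$t_0>0$ such that, for $0\le t\le t_0$,
\[
\langle H-E\rangle_t\le\nu\langle N_b\rangle_t+\eta N/2 .
\]
Together with Eq.~(\ref{gapineq}) this gives $\langle N_b\rangle_t\ge\eta l/4$. Since
$\frac d{dt}\ln\|\Psi_t\|^2=-2\langle N_b\rangle_t$, we obtain
\[
{\rm Prob}\,(N_b\le\eta l/8)\le e^{\eta t_0l/4}\|\Psi_{t_0}\|^2\le e^{-\eta t_0l/4}.
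\]
This proves (i).

\medskip\noindent\emph{The mean-field limit.}
We turn to $N\to\infty$ with $l\to l_*>0$. For a normalized orbital
$u=\sum u_m\phi_m$ define
\[
{\cal E}(u)=\int|u|^4,\qquad\bar m(u)=\sum_mm|u_m|^2,\qquad
e_*=\inf\{{\cal E}(u):\bar m(u)<l_*\}.
\]
A product state with $\bar m(u)<l_*$ has angular momentum at most $L$ with probability
tending to one. Since $H\ge0$ and $E$ is monotone, $\limsup E/N^2\le e_*$.

The quantum de Finetti theorem~\cite{hudson,lnr} applies to any sequence of $N$-boson
states whose normalized one-body density matrices are relatively compact in trace norm.
Along a subsequence, the density matrices of each fixed order $j$ converge in trace norm
to $\int|u^{\otimes j}\rangle\langle u^{\otimes j}|\,d\sigma(u)$, where $\sigma$ is a
probability measure on normalized orbitals. Compactness holds here because $l$ is
bounded. In particular $\langle H\rangle/N^2\to\int{\cal E}\,d\sigma$. The operator
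$N^{-1}\sum_{m\le m_0}m\,c_m^\dagger c_m$ is at most $l$ for every $m_0$, and its moments
show that $\bar m(u)\le l_*$ for $\sigma$-almost every $u$.

Every $u$ with $\bar m(u)\le l_*$ has ${\cal E}(u)\ge e_*$, as one sees by moving a
little weight into $\phi_0$. The inequality is strict in two cases.

The first case is $\bar m(u)<l_*$. If equality held, then
$\int|u+se^{i\theta}\phi_m|^4\ge e_*\|u+se^{i\theta}\phi_m\|^4$ for each $m$ and small
$s$. Averaging over $\theta$ and comparing the terms of order $s^2$ gives
$2\int|u|^2|\phi_m|^2\ge{\cal E}(u)$. This is false for large $m$, because
$\sup|\phi_m|\to0$.

The second case is $\bar m(u)=l_*\ne1$ with only finitely many nonzero $u_m$. This is
closely related to the classification of stationary states with finitely many zeros in
Ref.~\cite{ggt}; we give a direct argument. Suppose that the lowest and highest indices
present are $i<j$. Then
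\[
\int\bar\phi_{2j-i}\,\bar uu^2=\bar u_iu_j^2\int\bar\phi_{2j-i}\bar\phi_i\phi_j^2\ne0 .
\]
An admixture of $\phi_{2j-i}$ with amplitude $s$ and a suitable phase lowers ${\cal E}$
at order $s$, and changes $\bar m$ only at order $s^2$. The change in $\bar m$ is undone
by $u_m\to e^{-\tau m}u_m$ and normalization, with $\tau=O(s^2)$, at a cost $O(s^2)$. If
instead $u=\phi_j$ with $j\ge3$, a small admixture of $\phi_0$ lowers both $\bar m$ and
${\cal E}$, since $\binom{2j}j>2^{j+1}$. For $u=\phi_2$, the normalized orbital
proportional to $\phi_2+s(\phi_0-\phi_4)$ has $\bar m=2$, and its energy differs from
${\cal E}(\phi_2)$ by $(7-4\sqrt6)s^2/32+O(s^3)<0$.

\medskip\noindent\emph{Finitely many orbitals.}
Let $l_*\ne1$, and let $N_>$ count the atoms with $m>d$. By compactness and the two
cases above, the minimum of ${\cal E}$ over combinations of $\phi_0,\dots,\phi_d$ with
$\bar m\le l_*$ exceeds $e_*$. Hence there is $\eta'>0$ such that, for large $N$,
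\[
\langle N_>\rangle\le\eta'N\quad\text{implies}\quad\langle H-E\rangle\ge\eta'N^2
\]
for every state with the given $N$ and $L$. Otherwise there would be a sequence of
states whose measure $\sigma$ is carried by these combinations and has
$\int{\cal E}\,d\sigma\le e_*$.

Now take $\Psi_t=e^{-tN_>}\Psi$. The weight changes the Hermitian part of each $v_{ij}$
by $O(t^2)$ in norm, so $\langle H-E\rangle_t\le Ct^2N^2$. For $t$ up to some fixed
$t_1>0$ this forces $\langle N_>\rangle_t>\eta'N$. Thus
$W_d\le\|\Psi_{t_1}\|^2\le e^{-2t_1\eta'N}$, which proves (ii).

\medskip\noindent\emph{The center of mass.}
For (iii) we may pass to a subsequence on which $W=W^{(q,r)}$ has a positive limit. Let
$\Phi$ now denote the normalized projection of $\Psi$ onto ${\cal P}^{(q,r)}$. The
center-of-mass lowering operator is $J=N^{-1/2}\sum_i\partial_i$, where
$\partial\phi_m=\sqrt m\,\phi_{m-1}$. If $J^\dagger J\Psi=j\Psi$, then
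\begin{equation}
W=|\langle\Phi,\Psi\rangle|^2\le p_j ,
\label{pj}
\end{equation}
where $p_j$ is the probability of $J^\dagger J=j$ in $\Phi$. Let $\Pi$ be the one-body
projector onto $S$. Since $\Pi\partial\Pi=0$, the mean of $J^\dagger J$ in $\Phi$ is $l$,
and $p_j\le l/j$. So $j$ is bounded, and we may take it to be fixed. We find the limit of
$p_j$ by a quantum central limit argument of the type introduced in Ref.~\cite{cushen}.

The de Finetti measure of $\Psi$ has $\int{\cal E}\,d\sigma\le e_*$. By the first strict
case above, it is carried by orbitals with $\bar m(u)=l_*$. Therefore
\begin{equation}
\lim_{m_0\to\infty}\limsup_{N\to\infty}\frac1N\sum_{m>m_0}(m+1)n_m=0 .
\label{tail}
\end{equation}
The occupancies in $\Phi$ are at most $n_m/W$, so Eq.~(\ref{tail}) holds for $\Phi$ too.
Its de Finetti measure $\sigma'$ is thus carried by orbitals with $\Pi u=u$ and
$\bar m(u)=l_*$.

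For complex $\alpha$ put $Y=-i(\alpha\partial^\dagger-\bar\alpha\partial)$. The
characteristic function of the center of mass is
\[
\Gamma_N(\alpha)=\langle\Phi,e^{\alpha J^\dagger-\bar\alpha J}\Phi\rangle
=\langle\Phi,(\Pi e^{iY/\sqrt N}\Pi)^{\otimes N}\Phi\rangle .
\]
Let $\Pi_0$ project onto the orbitals in $S$ with $m\le m_0$, and set
$Q=\Pi_0Y^2\Pi_0/2$. We have $\Pi Y\Pi=0$, $|e^{ix}-1-ix|\le x^2/2$ and
$Y^2\le C_\alpha(m+1)$. It follows that
\[
N\,\Pi\big(e^{iY/\sqrt N}-e^{-Q/N}\big)\Pi=(m+1)^{1/2}O_N(m+1)^{1/2},
\]
where $O_N$ is bounded uniformly in $N$ and $m_0$, and $\Pi_0O_N\Pi_0\to0$ as
$N\to\infty$. Replace the $N$ factors in $\Gamma_N$ by $e^{-Q/N}$ one at a time. All
factors are contractions, so the total error is at most
\[
(l+1)\|\Pi_0O_N\Pi_0\|
+C_\alpha\Big[\frac{l+1}N\sum_{m>m_0}(m+1)\langle c_m^\dagger c_m\rangle_\Phi\Big]^{1/2}.
\]
The new expectation tends to $\int e^{-\langle u,Qu\rangle}d\sigma'$. Letting
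$m_0\to\infty$ and using Eq.~(\ref{tail}), we obtain
\[
\Gamma_N(\alpha)\to\int\exp\big[-(l_*+\tfrac12)|\alpha|^2
+{\rm Re}(\bar\alpha^2\zeta)\big]\,d\sigma'(u),\qquad
\zeta=\langle u,\partial^2u\rangle .
\]
Here $\zeta=0$ for $q\ge3$, while $|\zeta|^2\le l_*(l_*+1)$ for $q=2$.

In terms of the Laguerre polynomial ${\sf L}_j$, one has
$p_j=\int\Gamma_N(\alpha)e^{-|\alpha|^2/2}{\sf L}_j(|\alpha|^2)\,d^2\alpha/\pi$, so $p_j$
converges as well. For each $u$ the Gaussian integral gives the generating function
\[
\sum_jp_jx^j=\prod_\pm\big[1+\lambda_\pm(1-x)\big]^{-1/2},\qquad
\lambda_\pm=l_*\pm|\zeta|>-\tfrac12 .
\]
This equals $p_0\prod_\pm(1-y_\pm x)^{-1/2}$ with
$|y_\pm|=|\lambda_\pm|/(1+\lambda_\pm)<1$. Comparison with the series of $(1-x)^{-1}$
gives $p_j\le p_0=[(1+l_*)^2-|\zeta|^2]^{-1/2}$. Averaging over $\sigma'$ and using
Eq.~(\ref{pj}) proves (iii).

\section{Conclusion}

The share of an exact yrast state that lies in a symmetric mean-field subspace falls at
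least exponentially with the number of vortices, from large fixed $L/N$ up to $L$ of
order $N^2$. The cause is pair scattering out of these orbitals, which is worth an energy
of order $N$. A subspace built from a fixed finite set of orbitals loses all its weight
as $N\to\infty$ at any fixed positive $L/N\neq1$. If all orbitals of the symmetry class
are kept, the center-of-mass motion alone limits the weight to $N/(N+L)$ for $q\ge3$.

These statements are compatible with Bose-Einstein condensation, since the $cL/N$ atoms
in Eq.~(\ref{main}) are a small fraction of $N$ when $\nu$ is large. We have not
optimized the constants in (i), so for a few vortices the useful statements are (ii) and
(iii). We have not proved a matching lower bound on the weight, nor a bound on the
overlap with condensates that lack rotational symmetry.

\begin{thebibliography}{99}
\bibitem{butts} D. A. Butts and D. S. Rokhsar, Nature {\bf 397}, 327 (1999).
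\bibitem{kmp} G. M. Kavoulakis, B. Mottelson, and C. J. Pethick, Phys. Rev. A {\bf 62},
063605 (2000).
\bibitem{wilkin} N. K. Wilkin, J. M. F. Gunn, and R. A. Smith, Phys. Rev. Lett. {\bf 80},
2265 (1998).
\bibitem{bertsch} G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. {\bf 83}, 5412 (1999).
\bibitem{smith} R. A. Smith and N. K. Wilkin, Phys. Rev. A {\bf 62}, 061602 (2000).
\bibitem{jackson} A. D. Jackson, G. M. Kavoulakis, B. Mottelson, and S. M. Reimann,
Phys. Rev. Lett. {\bf 86}, 945 (2001).
\bibitem{lsy} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A {\bf 79}, 063626
(2009).
\bibitem{crystal} \emph{Vortex crystallization in rapidly rotating Bose-Einstein
condensates: I. Single-crystal selection and bulk vortex density}, arXiv:2612.25476.
\bibitem{cremon} J. C. Cremon, G. M. Kavoulakis, B. R. Mottelson, and S. M. Reimann,
arXiv:1305.3878.
\bibitem{gap} J. C. Cremon, A. D. Jackson, E. \"O. Karabulut, G. M. Kavoulakis,
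B. R. Mottelson, and S. M. Reimann, arXiv:1501.05543.
\bibitem{klaiman} S. Klaiman and L. S. Cederbaum, arXiv:1609.05895.
\bibitem{sinova} J. Sinova, C. B. Hanna, and A. H. MacDonald, Phys. Rev. Lett. {\bf 89},
030403 (2002).
\bibitem{kwasigroch} M. P. Kwasigroch and N. R. Cooper, Phys. Rev. A {\bf 86}, 063618
(2012).
\bibitem{anderson} P. W. Anderson, Phys. Rev. Lett. {\bf 18}, 1049 (1967).
\bibitem{lnss} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl.
Math. {\bf 68}, 413 (2015).
\bibitem{namseiringer} P. T. Nam and R. Seiringer, arXiv:1402.1153.
\bibitem{mitrouskas} D. Mitrouskas and P. Pickl, arXiv:2307.11062.
\bibitem{namrademacher} P. T. Nam and S. Rademacher, arXiv:2307.10622.
\bibitem{combes} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{hudson} R. L. Hudson and G. R. Moody, Z. Wahrscheinlichkeitstheorie verw.
Gebiete {\bf 33}, 343 (1976).
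\bibitem{lnr} M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. {\bf 254}, 570 (2014).
\bibitem{ggt} P. G\'erard, P. Germain, and L. Thomann, arXiv:1709.04276.
\bibitem{cushen} C. D. Cushen and R. L. Hudson, J. Appl. Probab. {\bf 8}, 454 (1971).
\end{thebibliography}

\end{document}
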